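\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NP}{\textbf{NP}}
\newcommand{\Imin}{\ensuremath{\mathrm{I}^-}}
\newcommand{\IImin}{\ensuremath{\mathrm{II}^-}}
\newcommand{\III}{\ensuremath{\mathrm{III}}}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\reid}{rm}
\DeclareMathOperator{\defe}{def}
\DeclareMathOperator{\price}{price}

\title{Untangling the Unknot is Hard to Approximate\\ within a Polynomial Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $\varepsilon>0$, it is \NP-hard to tell whether an $n$-crossing diagram of the unknot can be untangled with $(\frac12+\varepsilon)n$ Reidemeister moves or needs at least $n^{3/2-\varepsilon}$ of them. The length of a shortest untangling is therefore \NP-hard to approximate within a factor $n^{1/2-\varepsilon}$. We also prove that the defect of a diagram, and the least number of third Reidemeister moves in an untangling, are \NP-hard to approximate within a factor $n^{1-\varepsilon}$.
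\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Short untanglings.}
For a diagram $D$ of the unknot with $n$ crossings, let $\reid(D)$ be the least number of Reidemeister moves that remove all of its crossings. Then
\begin{equation}\label{e:range}
n/2\le \reid(D)\le (236n)^{11}.
\end{equation}
The lower bound holds because a move removes at most two crossings, and the upper bound is a theorem of Lackenby~\cite{Lac15}. Hass and Nowik~\cite{HN10} found diagrams for which $\reid(D)$ is quadratic in $n$.

De Mesmay, Rieck, Sedgwick and Tancer~\cite{dMRST} showed that computing $\reid(D)$ exactly is \NP-hard. Their argument detects a single wasted move in an untangling which is very close to the lower bound in~\eqref{e:range}. It leaves open whether an efficient algorithm could always find an untangling that is, say, at most twice as long as necessary. We show that even a polynomial loss cannot be avoided, and that this is so for diagrams which admit an almost perfect untangling.

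\begin{theorem}\label{t:main}
Let $0<\varepsilon<\frac12$. Given a diagram $D$ of the unknot with $n$ crossings, it is \NP-hard to distinguish between
\[
\reid(D)\le \left(\tfrac12+\varepsilon\right)n\qquad\text{and}\qquad \reid(D)\ge n^{3/2-\varepsilon}.
\]
In particular, it is \NP-hard to approximate $\reid(D)$ within a factor $n^{1/2-\varepsilon}$.
\end{theorem}

The bounds~\eqref{e:range} approximate $\reid(D)$ within a factor $O(n^{10})$. Hence, unless $\mathbf P=\NP$, the best factor achievable in polynomial time is $n^{\Theta(1)}$. We do not determine the exponent; see Remark~\ref{r:limit}.

The main obstacle in the proof is that the lower bound must apply to untanglings which are much longer than the diagram. Such an untangling can destroy and recreate every gadget many times. In Section~\ref{s:cost} we define a number attached to the Gauss word of a diagram, its \emph{cancellation cost}. It is unchanged by the first two Reidemeister moves and changes by at most three under the third. Its definition involves only the crossings of the given diagram, so we never have to examine the intermediate diagrams.

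\paragraph{The defect and the third move.}
The \emph{defect} $\defe(D)=2\reid(D)-n$, introduced in~\cite{dMRST}, measures the excess over the lower bound in~\eqref{e:range}. Theorem~\ref{t:main} belongs to a family of gaps whose upper end ranges from almost linear to almost quadratic.

\begin{theorem}\label{t:range}
Let $0\le a<1$ and $0<\varepsilon<(1-a)/2$. Given a diagram $D$ of the unknot with $n$ crossings, it is \NP-hard to distinguish between the following cases:
\begin{enumerate}[(a)]
\item $\defe(D)\le n^{2a+\varepsilon}$;
\item every untangling of $D$ contains at least $n^{1+a-\varepsilon}$ moves of type \III.
\end{enumerate}
In particular, both the defect and the least number of \III{} moves in an untangling are \NP-hard to approximate within a factor $n^{1-\varepsilon}$, for every $\varepsilon>0$.
\end{theorem}

The proofs work equally for diagrams in the plane and in the sphere. Both theorems also remain true if only moves that do not increase the number of crossings are allowed.

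\paragraph{Related complexity results.}
Koenig and Tsvietkova~\cite{KT21} proved that the Reidemeister distance between two diagrams of an unlink is \NP-hard to compute. Legrand-Duchesne, Rai and Tancer~\cite{LRT} strengthened the result of~\cite{dMRST} by showing that untangling is W[P]-complete when parameterized by the defect. Their paper is the closest to ours. From it we take the idea of encoding axiom sets in a diagram, and from it and~\cite{dMRST} the idea of fingers which release one another as they retract. Hardness results for the defect do not by themselves give a multiplicative gap for $\reid(D)$, because of the term $n/2$. We know of no earlier result that excludes even a factor of two for $\reid(D)$. Recent work on neighboring questions includes polynomial bounds on Reidemeister moves for each link type~\cite{Lac26}, the \NP-hardness of moving between triangulations~\cite{TT26}, and diagrams that defeat the usual heuristics~\cite{HL26}.

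Lower bounds on Reidemeister moves have been derived from several diagram invariants; see, for example,~\cite{CESS06,HN10}. The expensive operation in our diagrams is to slide a long twist past many strands, as in the examples of Hass and Nowik. The cancellation cost can be seen as a quantitative counterpart of the ``close neighbors'' of~\cite{dMRST}.

We also need a hardness result for finding a small input accepted by a monotone circuit. This problem was studied in~\cite{ABMP01,DS04}; see~\cite{GLRZ26} for recent work. We know of no source for the polynomial gap that we require, so we prove it. The proof borrows two ideas. Umans~\cite{Uma99} used dispersers to obtain polynomial gaps when the function is monotone but the circuit need not be. Marx~\cite{Mar13} created gaps in monotone circuits by taking a conjunction over a family of hash functions, one of which is injective on the relevant set.

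\paragraph{Organization.}
Section~\ref{s:prelim} fixes the terminology. Part~\ref{p:axioms} contains no topology and establishes a gap for a weighted axiom set problem. Part~\ref{p:knots} transfers this gap to diagrams and proves Theorems~\ref{t:main} and~\ref{t:range}. It uses only the statements in Section~\ref{s:networks}.

\section{Preliminaries}\label{s:prelim}

\paragraph{Notation.}
We write $[k]=\{1,\dots,k\}$. The size of a 3-SAT formula $\Phi$ is $|\Phi|$. By padding, we may always assume that it exceeds any given constant. Two cases are \emph{\NP-hard to distinguish} if a polynomial-time algorithm maps satisfiable formulas to the first case and unsatisfiable formulas to the second.

\paragraph{Diagrams and moves.}
A \emph{diagram} is a generic closed curve in the plane with over- and undercrossing information, taken up to isotopy. We call the domain of the curve its \emph{parameter circle}. The Reidemeister moves of types I and II that remove crossings are denoted by $\Imin$ and $\IImin$. An \emph{untangling} is a sequence of moves ending in a diagram without crossings. If an untangling of an $n$-crossing diagram has $k$ moves, $r$ of them of type \III, then $n\le2(k-r)$. So a shortest untangling of $D$ has at most $\defe(D)/2$ moves of type \III.

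\paragraph{Monotone circuits.}
A \emph{monotone circuit} consists of inputs and of AND and OR gates of fan-in two. We identify an assignment to $M$ inputs with the set $X\subseteq[M]$ of true inputs.

\paragraph{Expanders.}
Apart from the hardness of 3-SAT, the reduction relies on one external result. It is the expander construction of Guruswami, Umans and Vadhan, with its error parameter set to $\frac12$.

\begin{theorem}[\cite{GUV09}]\label{t:guv}
For every $\alpha>0$ there is a positive integer $c$ with the following property. For all integers $m\ge2$ and $2\le K\le2^m$, one can assign to each $y\in\{0,1\}^m$ a nonempty set $\Gamma(y)$ of at most $m^c$ positive integers, each at most $m^{2c}K^{1+\alpha}$, so that the sets of any $K$ distinct strings have a union of size at least $K/2$. The set $\Gamma(y)$ is computable in time polynomial in $m$.
\end{theorem}

\part{Axiom sets}\label{p:axioms}

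\section{A weighted form of the axiom set problem}\label{s:networks}

\begin{definition}\label{d:network}
A \emph{network} is a finite linearly ordered set $V$ of \emph{nodes}. Each node $v$ has a positive integer \emph{size} $\omega(v)$. It is either a \emph{copy node} with one \emph{premise}, or an \emph{AND node} or \emph{OR node} with two distinct premises. The premises of $v$ are nodes other than $v$. We impose the following normalization.
\begin{itemize}
\item[(N)] The premises of an AND node are its immediate predecessor and its immediate successor. Both are copy nodes, and their own premises lie outside these three nodes.
\end{itemize}
A node \emph{follows} from a set $R\subseteq V$ if all of its premises lie in $R$, or if it is an OR node with a premise in $R$. A set $S\subseteq V$ is an \emph{axiom set} if the nodes can be listed so that each one belongs to $S$ or follows from those listed before it. (This list is unrelated to the linear order.) We put $\price(S)=\sum_{v\in S}\omega(v)^2$, and we denote by $p(V)$ the least price of an axiom set.
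\end{definition}

A nonempty set $Z\subseteq V$ is \emph{blocking} if none of its nodes follows from $V\setminus Z$. In other words, every OR node of $Z$ has both premises in $Z$, and every other node of $Z$ has at least one.

\begin{obs}\label{o:block}
A set $S$ is an axiom set if and only if it meets every blocking set.
\end{obs}

\begin{proof}
In a list witnessing that $S$ is an axiom set, the first node of a blocking set must belong to $S$. Conversely, list $S$ and keep appending nodes that follow from the list. If some nodes are left at the end, they form a blocking set disjoint from $S$.
\end{proof}

To draw a network with few crossings we need some control of its order. Let $J(v)$ be the smallest interval of $V$ containing $v$ and its premises. The network is \emph{$\Delta$-bounded} if
\begin{itemize}
\item[(B1)] $\omega(v)/\Delta\le\omega(x)\le\Delta\omega(v)$ whenever $x$ is a premise of $v$;
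\item[(B2)] $|J(v)|\le\Delta\omega(v)$ for every $v$;
\item[(B3)] each node lies in $J(v)$ for at most $\Delta$ nodes $v$.
\end{itemize}
Write $\omega(V)=\sum_v\omega(v)$. The aim of this part is the following theorem.

\begin{theorem}\label{t:network}
Fix $\delta$ such that $1/\delta\ge2$ is an integer. From a 3-SAT formula $\Phi$ one can compute in polynomial time positive integers $W\ge|\Phi|$ and $\Delta\le W^\delta$, and a $\Delta$-bounded network $V$ with $W\le\omega(V)\le\Delta W$, such that
\begin{enumerate}[(i)]
\item if $\Phi$ is satisfiable, then $p(V)\le W^\delta$;
\item otherwise, $p(V)\ge W^{1-\delta}$.
\end{enumerate}
\end{theorem}

\section{A gap for monotone circuits}

We first produce a gap that is almost as large as the number of inputs. The number of gates may be a large power of that number.

\begin{lemma}\label{l:circuit}
Fix $\delta$ as in Theorem~\ref{t:network}. From $\Phi$ one can compute in polynomial time a monotone circuit $C$ with $M\ge|\Phi|$ inputs such that
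\begin{enumerate}[(i)]
\item if $\Phi$ is satisfiable, then $C$ accepts a set of size at most $M^\delta$;
\item otherwise, $C$ rejects every set of size less than $M^{1-\delta}$.
\end{enumerate}
\end{lemma}

Informally, the circuit searches for a satisfying assignment bit by bit, and it keeps a partial assignment $y$ only if the input contains $\Gamma(y)$. For a small input few partial assignments are kept, and hashing tells them apart without the use of negations.

\begin{proof}
Add unused variables so that the number $m$ of variables is at least the original size of $\Phi$ and is sufficiently large. Take $c$ from Theorem~\ref{t:guv} with $\alpha=\delta/2$, and set
\[
K=m^{(4c+2)/\delta},\qquad M=m^{2c}K^{1+\delta/2}=m^{4c+1}K.
\]
We obtain sets $\Gamma(y)\subseteq[M]$. Since $M^\delta\ge K^\delta=m^{4c+2}$, we have
\begin{equation}\label{e:param}
m^{c+1}\le M^\delta\qquad\text{and}\qquad M^{1-\delta}\le K/2.
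\end{equation}

Let $q$ be the least prime greater than $mK^2$. For $r\in\F_q$ put $h_r(y)=\sum_jy_jr^{j-1}\in\F_q$. Two distinct strings have the same value under fewer than $m$ of these functions. Hence, for every set of at most $K$ strings, some $h_r$ is injective on it.

\emph{The circuit.} Let $\lambda(y)\in\{0,1\}^{2m}$ be the vector of truth values of the $2m$ literals under $y$. We compare vectors, and apply $\wedge$ and $\vee$ to them, coordinatewise. For $i\in[m]$ and $r,b\in\F_q$ define
\[
F_{i,r,b}(y,X)=\bigvee_{y'}\lambda(y'),
\]
where $y'$ runs over the (at most two) strings which agree with $y$ outside position $i$ and satisfy $h_r(y')=b$ and $\Gamma(y')\subseteq X$. An empty disjunction is the zero vector $\mathbf 0$.

The condition $\Gamma(y')\subseteq X$ reads $\bigwedge_{j\in[M]}(j\notin\Gamma(y')\vee j\in X)$. Thus $F_{i,r,b}$ has a circuit of polynomial size in which only functions of $y$ are negated. Pushing the negations to the inputs gives a monotone circuit $\widehat F_{i,r,b}$ with
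\[
\widehat F_{i,r,b}(\lambda(y),X)=F_{i,r,b}(y,X).
\]
(We allow constants for the moment.) We take the conjunction of each output with the disjunction of the first $2m$ inputs, so that also $\widehat F_{i,r,b}(\mathbf 0,X)=\mathbf 0$.

Let $g_0(r,b)$ be $\lambda(0\cdots0)$ if $b=0$, and $\mathbf 0$ otherwise. For $i\in[m]$ set
\begin{equation}\label{e:rec}
g_i(r,b)=\bigwedge_{r'\in\F_q}\ \bigvee_{b'\in\F_q}\widehat F_{i,r,b}\bigl(g_{i-1}(r',b'),X\bigr).
\end{equation}
Finally, regard $\Phi$ as a monotone function of the $2m$ literals, and let the output be
\begin{equation}\label{e:out}
\bigwedge_{r\in\F_q}\ \bigvee_{b\in\F_q}\Phi\bigl(g_m(r,b)\bigr).
\end{equation}
This circuit can be built in polynomial time.

\emph{Proof of (i).} Let $y$ satisfy $\Phi$, and let $y^i$ be obtained from $y$ by setting all bits after the $i$th to zero. The set $X=\bigcup_{i=1}^m\Gamma(y^i)$ has at most $M^\delta$ elements by~\eqref{e:param}. By induction on $i$ we have $g_i(r,h_r(y^i))\ge\lambda(y^i)$ for all $r$: in~\eqref{e:rec}, choose $b'=h_{r'}(y^{i-1})$. Therefore~\eqref{e:out} is true.

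\emph{Proof of (ii).} Let $|X|<M^{1-\delta}$. Put $L_0=\{0\cdots0\}$. For $i\ge1$ let $L_i$ be the set of strings $y$ which vanish after position $i$ and satisfy $\Gamma(y)\subseteq X$. By Theorem~\ref{t:guv} and~\eqref{e:param}, $|L_i|<K$. We prove the following by induction on $i$.
\begin{itemize}
\item[$(*)$] If the coordinate of $g_i(r,b)$ at a literal $\ell$ is $1$, then some $y\in L_i$ with $h_r(y)=b$ satisfies~$\ell$.
\end{itemize}
If $h_r$ is injective on $L_i$, the string $y$ in $(*)$ cannot depend on $\ell$. So $(*)$ implies:
\begin{itemize}
\item[$(**)$] If $h_r$ is injective on $L_i$, then for every $b$ either $g_i(r,b)=\mathbf 0$ or $g_i(r,b)\le\lambda(y)$ for some $y\in L_i$.
\end{itemize}
Statement $(*)$ is clear for $i=0$. Let $i\ge1$, suppose that the $\ell$-coordinate of $g_i(r,b)$ is $1$, and choose $r'$ with $h_{r'}$ injective on $L_{i-1}$. For some $b'$ the $\ell$-coordinate of $\widehat F_{i,r,b}(g_{i-1}(r',b'),X)$ is $1$. Then $g_{i-1}(r',b')\ne\mathbf 0$, so $g_{i-1}(r',b')\le\lambda(y)$ for some $y\in L_{i-1}$. By monotonicity, the $\ell$-coordinate of $F_{i,r,b}(y,X)$ is $1$. The string $y'$ responsible for this is as required in $(*)$.

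Now suppose that~\eqref{e:out} is true, and choose $r$ with $h_r$ injective on $L_m$. Since $\Phi(\mathbf 0)=0$, statement $(**)$ yields a string in $L_m$ that satisfies $\Phi$. This proves (ii).

The same argument shows that the empty set is rejected for every $\Phi$, since then $L_m=\emptyset$. We take the disjunction of the output with the conjunction of all $M$ inputs. This preserves (i) and (ii) and makes the function nonconstant, so the constants can be eliminated from the circuit.
\end{proof}

\section{From circuits to networks}

We now compose $C$ with itself until the size of a single copy becomes negligible.

\begin{proof}[Proof of Theorem~\ref{t:network}]
Take $C$ from Lemma~\ref{l:circuit}. Subdivide each wire by a copy gate, and append a copy gate to the output. Let $B$ be the resulting number of gates plus one. Then $B\le M^e$ for an integer $e$ depending only on $\delta$. Put
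\[
t=(e+2)/\delta,\qquad W=M^t,\qquad\Delta=2tBM.
\]
We may assume that $M\ge2t$, and then $\Delta\le W^\delta$.

\emph{The network.} Consider the complete $M$-ary tree of height $t$, with the leaves at height zero. Every vertex $z$ of the tree is a node. If $z$ is not a leaf, we also add as nodes the gates of a copy $C_z$ of $C$ whose inputs are the children of $z$. The premises of $z$ are the output of $C_z$ (unless $z$ is a leaf) and the parent of $z$ (unless $z$ is the root). It is an OR node if it has two premises, and a copy node otherwise. The \emph{block} of $z$ consists of $z$ and the gates of $C_z$. If $z$ has height $h$, all nodes in its block have size $M^h$.

Arrange the blocks in preorder. Inside a block, put each AND gate directly between the two copy gates that feed it. Then (N) and (B1) hold, and $W\le\omega(V)\le(t+1)BW\le\Delta W$.

The blocks of a subtree of height $h$ form an interval of at most $2BM^h$ nodes. Let $v$ be in the block of $z$, and let $z^+$ be the parent of $z$, or $z$ itself if $z$ is the root. Then $J(v)$ lies in the interval of the subtree of $z^+$, which gives (B2). If $J(v)$ contains a given node in the block of $z'$, then $z^+$ is $z'$ or an ancestor of $z'$. This leaves at most $tM+1$ choices for $z$, which gives (B3).

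\emph{Proof of (i).} Let $C$ accept $X$, where $|X|\le M^\delta$. Address the vertices of the tree by words over $[M]$, and let $S$ be the set of leaves with address in $X^t$. Its price is at most $W^\delta$. Working upwards from $S$, we derive every vertex whose address uses only letters of $X$, including the root. Working downwards from the root, we derive all vertices. After that, all gates follow.

\emph{Proof of (ii).} Put $\rho=M^{1-\delta}$, and let $\price(S)<\rho^t=W^{1-\delta}$. Call a vertex of height $h$ \emph{rich} if the part of $S$ in the blocks of its subtree has price at least $\rho^h$, and \emph{poor} otherwise. The root is poor. If $z$ is poor, then its block is disjoint from $S$, because $M^{2h}\ge\rho^h$. If moreover $z$ is not a leaf, then it has fewer than $\rho$ rich children, so $C_z$ rejects the set of rich children.

For each vertex $z$ which is poor and has only poor ancestors, put into $Z$ the node $z$ and those gates of $C_z$ which are false when exactly the rich children are true. A vertex in $Z$ has all of its premises in $Z$. So does a copy or OR gate in $Z$, while an AND gate in $Z$ has at least one premise in $Z$. Thus $Z$ is a blocking set disjoint from $S$. By Observation~\ref{o:block}, $S$ is not an axiom set.
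\end{proof}

\part{Approximating the number of Reidemeister moves}\label{p:knots}

\section{The cancellation cost}\label{s:cost}

\paragraph{Gauss words.}
A \emph{word} consists of finitely many \emph{symbols}, each with a sign. Every symbol $c$ has two \emph{letters} $c^o$ and $c^u$, and all letters are placed at distinct points of a circle. Only their cyclic order matters. A diagram gives a word on its parameter circle: the symbols are the crossings with their usual signs, and $c^o$ and $c^u$ are the overpass and the underpass at $c$. We also allow words that do not come from diagrams.

For a word $H$ and two points $x,y$ of the circle which are not letters of $H$, let $d_H(x,y)$ be the least number of letters of $H$ on an arc from $x$ to $y$. This function satisfies the triangle inequality, and it does not increase when symbols are deleted from $H$.

\begin{definition}
A \emph{cancellation} deletes from a word either one symbol $c$, or two symbols $c,c'$ of opposite signs. If $H$ is the word that remains, the \emph{cost} of the cancellation is, respectively,
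\[
d_H(c^o,c^u)\qquad\text{or}\qquad d_H(c^o,c'^o)+d_H(c^u,c'^u).
\]
The \emph{cancellation cost} $\kappa(G)$ of a word $G$ is the least total cost of a sequence of cancellations that deletes all symbols. For a diagram $D$, we write $\kappa(D)$ for the cancellation cost of its word.
\end{definition}

\begin{lemma}\label{l:swap}
Exchanging two neighboring letters changes $\kappa$ by at most one. If the letters belong to the same symbol, $\kappa$ does not change.
\end{lemma}

\begin{proof}
Apply the same sequence of cancellations to both words, and consider the first cancellation that deletes one of the two letters. The earlier cancellations have equal costs in both words, and after it the words coincide. If it deletes both letters, its cost is also the same, because no remaining letter lies between them. Otherwise one deleted letter has moved past one remaining letter, and the cost changes by at most one.
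\end{proof}

Consequently, if a symbol is added to a word $H$ and its two letters are moved from $x,y$ to $x',y'$, then $\kappa$ changes by at most $d_H(x,x')+d_H(y,y')$.

\begin{lemma}\label{l:free}
If $G'$ is obtained from $G$ by a cancellation of cost zero, then $\kappa(G')=\kappa(G)$.
\end{lemma}

\begin{proof}
Clearly $\kappa(G)\le\kappa(G')$. For the converse, take an optimal sequence for $G$, and consider its first cancellation that involves a symbol outside $G'$. Say that it turns $H$ into $H''$ and has cost $k$. The preceding cancellations can be applied to $G'$ at no greater cost. They produce a word $H'$ which is obtained from $H$ by a cancellation of cost zero. It suffices to prove that
\begin{equation}\label{e:exchange}
\kappa(H')\le k+\kappa(H'').
\end{equation}
This is trivial if $H'$ and $H''$ have the same symbols, so assume that they do not.

First suppose that $H'=H-a$ for a single symbol $a$. Then $H''=H'-c$, where $c$ is deleted together with $a$. Since $d_{H''}(a^o,a^u)=0$, the triangle inequality gives $d_{H''}(c^o,c^u)\le k$. Deleting $c$ alone from $H'$ proves~\eqref{e:exchange}. The lemma is now established for cancellations of one symbol.

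Next suppose that $H'=H-a-b$. By symmetry, $H''$ contains $b$ but not $a$. There are two possibilities.
\begin{itemize}
\item The symbol $a$ is deleted alone. Then $H''$ consists of $H'$ and $b$, and $d_{H'}(b^o,b^u)=d_{H'}(a^o,a^u)\le k$. Moving $b^u$ next to $b^o$ changes $\kappa(H'')$ by at most $k$. By the case already proved, the resulting word has cancellation cost $\kappa(H')$.
\item The symbol $a$ is deleted together with a symbol $c$ of $H'$. Let $H_0=H-a-b-c$. Then $H'$ consists of $H_0$ and $c$, while $H''$ consists of $H_0$ and $b$. The symbols $b$ and $c$ have the same sign, namely the one opposite to that of $a$. The triangle inequality through the letters of $a$ gives $d_{H_0}(b^o,c^o)+d_{H_0}(b^u,c^u)\le k$. Hence $\kappa(H')$ and $\kappa(H'')$ differ by at most $k$.
\end{itemize}
In both cases~\eqref{e:exchange} follows.
\end{proof}

\begin{lemma}\label{l:lower}
Every untangling of $D$ contains at least $\kappa(D)/3$ moves of type \III.
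\end{lemma}

\begin{proof}
A move of type I or II acts on the word as a cancellation of cost zero or as the inverse of one. By Lemma~\ref{l:free}, it preserves $\kappa$. A \III{} move preserves the signs and exchanges three pairs of neighboring letters. By Lemma~\ref{l:swap}, it changes $\kappa$ by at most three. The empty word has $\kappa=0$.
\end{proof}

\section{The reduction}

Let $V$ be a $\Delta$-bounded network, identified with $[s]$ by its linear order. Let $N\ge1000\Delta^4$ be an integer, and write $N_v=N\omega(v)$. We construct a diagram $D(V,N)$ with one finger for each node. Informally, the finger of $v$ carries a lock made of positive and negative twists, and it can be retracted once these have cancelled. They cancel for free if $v$ follows from the nodes whose fingers are gone. Otherwise, bringing them together takes about $N_v^2$ moves.

\paragraph{Step I (axes).}
The \emph{axis} of $v$ starts at $(2v-1,0)$, rises to height $s+1$, moves one unit to the right, and descends to its \emph{tip} $(2v,v-\frac13)$. The rising segment is the \emph{stem} of $v$. The point $(2v,v+\frac13)$ is the \emph{neck}, and the segment from the neck to the tip is the \emph{head}. We join all axes by the \emph{base}, the segment from $(0,0)$ to $(2s,0)$.

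The \emph{layer} of $v$ is the horizontal strip between the heights $v-\frac14$ and $v+\frac14$. Each stem meets every layer, the head of $v$ meets only the layer of $v$, and the necks and tips lie outside all layers.

\paragraph{Step II (coils).}
A \emph{coil} with exponent $k\neq0$ between two vertical strands is the following modification in a thin horizontal strip. The right strand travels to the left over all strands in between, makes $|k|$ full twists with the left strand, and returns over the same strands. The handedness of the twists is the sign of $k$. As a braid word, a coil has the form $T\sigma^{2k}T^{-1}$, where $\sigma$ is a standard generator. The $2|k|$ crossings of $\sigma^{2k}$ form the \emph{box} of the coil. The crossings of $T$ and $T^{-1}$ are \emph{routing crossings}.

In the layer of $v$ we insert the following coils, one below the other.
\begin{itemize}
\item If $v$ is a copy node or an AND node: for each premise $x$, a coil with exponent $N_v$ between the head of $v$ and the stem of $x$.
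\item If $v$ is an OR node with premises $x$ and $y$: a coil with exponent $N_v$ between the head of $v$ and the stem of $x$; then a coil with exponent $N_v$ between the stems of $x$ and $y$; then a coil with exponent $-N_v$ between the head of $v$ and the stem of $x$. We call the second coil the \emph{middle} one and the other two the \emph{outer} ones.
\end{itemize}

\paragraph{Step III (fingers).}
Thicken the base and the axes to thin bands lying flat in the plane, which pass over and under each other as the axes do. The boundary is a single closed curve, the \emph{contour}, and we orient it. The part of the contour that runs along the axis of $v$ is the \emph{finger} of $v$. It has two \emph{sides}, which meet at the tip. The contour visits the fingers in the cyclic order $1,\dots,s$.

\paragraph{Step IV (locks).}
Replace the contour by two parallel copies, both oriented as the contour. For each $v$, insert between the two copies $N_v$ positive half twists at the neck on each of the two sides, and $2N_v$ negative half twists at the tip. These are the three \emph{lock boxes} of $v$: two \emph{neck boxes} and one \emph{tip box}. Along the contour, the finger of $v$ thus reads
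\[
\text{stem},\ \dots,\ \underbrace{\text{neck box},\ \text{head},\ \text{tip box},\ \text{head},\ \text{neck box}}_{\text{the \emph{extended head} of }v},\ \dots,\ \text{stem}.
\]
Finally, insert one positive half twist on the lower side of the base. The total number of half twists is odd, so the result is the diagram of a knot. This is $D(V,N)$. Its parameter circle is a connected double cover of the parameter circle of the contour.

\medskip
Every crossing of Step II has become sixteen crossings of $D(V,N)$, and we keep the terms ``coil box'' and ``routing crossing'' for them. The node $v$ \emph{owns} its three lock boxes and the coil boxes in its layer.

\begin{lemma}\label{l:routing}
After Step II, the axis of $v$ contains at most $12\Delta^3\omega(v)$ routing crossings. Hence at most $N_v/(4\Delta)$ routing crossings of $D(V,N)$ have a letter on the finger of $v$.
\end{lemma}

\begin{proof}
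A coil in the layer of $w$ involves only axes of nodes in $J(w)$. By (B3), the axis of $v$ is involved in at most $3\Delta$ coils. Consider one of them, in the layer of $w$. By (B2), it has at most $4|J(w)|\le4\Delta\omega(w)$ routing crossings. If $v$ is $w$ or a premise of $w$, this is at most $4\Delta^2\omega(v)$ by (B1). Otherwise the axis of $v$ is only passed over, at most four times. This proves the first bound. The second follows from $16\cdot12\Delta^3\le N/(4\Delta)$.
\end{proof}

The boxes owned by $v$ contain at least $4N_v$ and at most $4N_v+3\cdot32N_v=100N_v$ crossings. With Lemma~\ref{l:routing}, the number $n$ of crossings of $D(V,N)$ therefore satisfies
\begin{equation}\label{e:size}
N\omega(V)\le n\le101N\omega(V).
\end{equation}
The diagram can be constructed in time polynomial in $N\omega(V)$. Its essential property is the following.

\begin{theorem}\label{t:core}
The diagram $D(V,N)$ represents the unknot. Moreover:
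\begin{enumerate}[(i)]
\item it has an untangling that consists of $\IImin$ moves, one $\Imin$ move, and at most $40N^2p(V)$ moves of type \III;
\item each of its untanglings contains at least $N^2p(V)/(96\Delta^2)$ moves of type \III.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:range}, assuming Theorem~\ref{t:core}]
We begin with Theorem~\ref{t:range}. After a small change of $a$ and a decrease of $\varepsilon$, we may assume that $a$ is rational. Apply Theorem~\ref{t:network} to $\Phi$ with some $\delta\le\varepsilon/15$. By padding, assume that $W^\delta\ge2000$. Put
\[
L=W^{1/(1-a)},\qquad N=1000\Delta^4\lceil L^a\rceil,\qquad D=D(V,N).
\]
Then $W=L^{1-a}\le L$ and $L^a\le N\le L^{a+5\delta}$. By~\eqref{e:size}, $L\le n\le L^{1+7\delta}$. In particular, the reduction takes polynomial time.

If $\Phi$ is satisfiable, Theorem~\ref{t:core}(i) gives
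\[
\defe(D)\le80N^2W^\delta+1\le L^{2a+12\delta}\le n^{2a+\varepsilon}.
\]
If it is not, then by Theorem~\ref{t:core}(ii) the number of \III{} moves in any untangling is at least
\[
\frac{N^2W^{1-\delta}}{96\Delta^2}\ge L^{1+a-\delta}\ge n^{(1+a-\delta)/(1+7\delta)}\ge n^{1+a-15\delta}\ge n^{1+a-\varepsilon}.
\]
This proves the gap. For $a=0$, the defect and the least number of \III{} moves are both at most $n^\varepsilon$ in the first case and at least $n^{1-\varepsilon}$ in the second. As $\varepsilon$ is arbitrary, the last assertion of Theorem~\ref{t:range} follows.

For Theorem~\ref{t:main}, use the same reduction with $a=(1-\varepsilon)/2$ and with $\varepsilon/2$ in place of $\varepsilon$. In the first case $\reid(D)\le\frac12(n+n^{1-\varepsilon/2})$, which is at most $(\frac12+\varepsilon)n$ because $n\ge|\Phi|$ may be assumed large. In the second case $\reid(D)\ge n^{3/2-\varepsilon}$.
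\end{proof}

The next two subsections prove the two parts of Theorem~\ref{t:core}.

\subsection{Cheap axiom set implies short untangling}

Let $S$ be an axiom set of price $p(V)$. We process the nodes in the order of a list witnessing this, and we maintain the following invariant. The current diagram is obtained by Steps I--IV from the axes of the unprocessed nodes, keeping exactly those coils whose two strands both belong to unprocessed nodes. Let $v$ be the next node.

\paragraph{Opening the lock.}
Suppose first that $v\notin S$, so that $v$ follows from the processed nodes. Then no coil is left in the layer of $v$, with one exception: $v$ may be an OR node for which $y$ is processed and $x$ is not. In that case the two outer coils are consecutive and their braid words are mutually inverse. They cancel by $\IImin$ moves on the axes. Since there are no lock boxes in a layer, each of these moves is realized by sixteen $\IImin$ moves on the diagram. So in all cases the head of $v$ is now free of crossings. We cancel $N_v$ half twists of the tip box against each neck box by $\IImin$ moves.

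Suppose next that $v\in S$. On the level of axes, the head of $v$ contains at most $4N_v$ crossings of coil boxes and, by Lemma~\ref{l:routing}, at most $N_v$ routing crossings. So each side of the head contains at most $10N_v$ crossings of the contour. At such a crossing, the two transverse strands of the diagram both pass over or both pass under, so a half twist slides through with two \III{} moves. We slide $N_v$ half twists from the tip along each side to the neck, where they cancel by $\IImin$ moves. This takes at most $2N_v\cdot10N_v\cdot2=40N_v^2$ moves of type \III.

\paragraph{Retracting the finger.}
The finger of $v$ now consists of four parallel strands, closed off at the tip by two nested caps. We pull the tip back along the axis to the base. Whenever it reaches a crossing of axes, eight $\IImin$ moves remove the corresponding sixteen crossings of the diagram.

A coil whose right strand belonged to $v$ has disappeared. A coil whose left strand belonged to $v$ has become a word of the form $TT^{-1}$, which we remove by $\IImin$ moves. Every other coil is still a coil, possibly passing over fewer strands. This restores the invariant.

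\medskip
When all nodes are processed, only the half twist on the base remains, and one $\Imin$ move removes it. We have used at most $\sum_{v\in S}40N_v^2=40N^2p(V)$ moves of type \III. This shows that $D(V,N)$ represents the unknot and proves Theorem~\ref{t:core}(i).

\subsection{Short untangling implies cheap axiom set}

Let $D=D(V,N)$. By Lemma~\ref{l:lower}, it suffices to prove that $\kappa(D)\ge N^2p(V)/(32\Delta^2)$. Fix an optimal sequence of cancellations for the word of $D$. Throughout, the letters stay at their original positions on the parameter circle.

Put $\theta_v=N_v/(4\Delta^2)$. Let $S$ be the set of nodes $v$ such that at least $N_v/4$ crossings in the boxes owned by $v$ are deleted by cancellations of cost at least $\theta_v$. A cancellation deletes at most two crossings, so
\[
\kappa(D)\ge\frac12\sum_{v\in S}\frac{N_v}4\,\theta_v=\frac{N^2\price(S)}{32\Delta^2}.
\]
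It remains to show that $S$ is an axiom set. Suppose that it is not. By Observation~\ref{o:block}, there is a blocking set $Z$ disjoint from $S$, and we take $Z$ minimal under inclusion.

\paragraph{Barriers.}
For each AND node in $Z$, choose one premise in $Z$ and call it the \emph{active premise} of that node. For the other nodes of $Z$, all premises lie in $Z$, and we call all of them active. The active premises of the nodes of $Z$ form a blocking subset of $Z$. By minimality, every node of $Z$ is an active premise of some node of $Z$.

The \emph{barriers} are the boxes owned by nodes of $Z$, except that for each AND node we leave out the coil box of its inactive premise. For every $v\in Z$, the head of $v$ runs through a barrier owned by $v$. The stem of $v$ also runs through a barrier, which is owned by a node having $v$ as a premise.

At a given moment of the sequence, a barrier owned by $w$ is \emph{intact} if at most $N_w/2$ of its crossings have been deleted.

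\begin{claim}\label{c:partner}
Let $c$ be a crossing in a barrier owned by $v$. Suppose that $c$ is deleted by a cancellation of cost less than $\theta_v$, and that all barriers are intact just before this cancellation. Then $c$ is deleted together with a routing crossing. This routing crossing has a letter on the finger of $x$ if $c$ lies in the middle box of an OR node with premises $x,y$ as in Step II, and on the finger of $v$ in all other cases.
\end{claim}

\begin{proof}
Call a barrier \emph{nearby} if its owner $w$ can be reached from $v$ in at most two steps, where a step goes from a node to one of its premises or conversely. By (B1), such an owner has $N_w\ge N_v/\Delta^2$. Each passage of the knot through a box owned by $w$ meets at least $N_w$ distinct crossings of that box. So after the cancellation, each passage through a nearby barrier still contains at least $N_w/2-2\ge N_w/4\ge\theta_v$ letters.

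The cost of the cancellation is realized by one or two arcs of the parameter circle, and none of them can contain such a passage. Project these arcs to the parameter circle of the contour, and call the images \emph{short paths}. A short path may start or end inside a nearby barrier, but it cannot traverse one. This has three consequences.
\begin{itemize}
\item[(F1)] A short path with an endpoint in the extended head of $v$ stays on the finger of $v$. Otherwise it would traverse the barrier on the stem of $v$.
\item[(F2)] A short path with an endpoint on one side of the head of $v$ stays within that side and the two lock boxes at its ends.
\item[(F3)] If $x$ is an active premise of $v$, no short path joins the two sides of the stem of $x$. It would traverse the tip box of $x$ in one direction and the tip box of $v$ in the other.
\end{itemize}
We also use two properties of a coil box. The two letters of each of its crossings lie on different fingers. Moreover, the sign of such a crossing depends only on the sides of the two fingers on which its letters lie. Indeed, all crossings of $\sigma^{2k}$ have the same sign once the two strands are oriented, and both strands of $D$ along a given side are oriented as the contour.

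If $c$ is deleted alone, a short path joins its two letters. If it is deleted with a crossing $c'$, then $c'$ has the opposite sign, and two short paths join the two letters of $c$ to the two letters of $c'$. We distinguish three cases.

\medskip
\emph{Case 1: $c$ lies in a lock box.} The letters of $c$ are the two preimages of one point of the contour. An arc between them projects onto the whole contour, so by (F1) $c$ is not deleted alone. Again by (F1), both letters of $c'$ lie on the finger of $v$. If $c'$ is not a routing crossing, it therefore lies in a lock box of $v$. Since the signs are opposite, one of $c,c'$ lies in the tip box and the other in a neck box. A path between them within the finger traverses the barrier on the head of $v$, which is impossible.

\medskip
\emph{Case 2: $c$ lies in a coil box between the head of $v$ and the stem of an active premise $x$.} By (F2), the short path starting on the head ends in the extended head. By (F1), the short path starting on the stem of $x$ ends outside the extended head. Hence $c$ is not deleted alone, $c'$ has a letter on the finger of $v$, and $c'$ does not lie in a lock box. Suppose that $c'$ is not a routing crossing. Then it lies in a coil box on the head of $v$, and by (F2) it uses the same side of the head as $c$.

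Assume that the other letter of $c'$ lies on the stem of $x$. By (F3), it lies on the same side as the letter of $c$. As the signs are opposite, $c$ and $c'$ lie in different boxes. So $v$ is an OR node, and these are its two outer boxes. The short path starting on the stem of $x$ then traverses either the middle box or, going the other way round, the tip box of $v$. Both are impossible.

Otherwise $v$ is an AND node, and the other letter of $c'$ lies on the stem of its second premise $x'$. By (N), the node $v$ lies directly between $x$ and $x'$. A path from the finger of $x$ to the finger of $x'$ thus traverses either the whole finger of $v$, or all fingers other than those of $x,v,x'$. By (N) again, the latter include the finger of the premise $w$ of the copy node $x$. Since $x\in Z$, also $w\in Z$. The tip boxes of $v$ and $w$ are nearby barriers, so this is impossible as well.

\medskip
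\emph{Case 3: $c$ lies in the middle box of an OR node with premises $x,y$.} The short path starting on the stem of $x$ traverses neither outer box. So it ends in the layer of $v$, on the same side of that stem. In particular, $c$ is not deleted alone, and $c'$ has a letter on the finger of $x$. Suppose that $c'$ is not a routing crossing. Then it lies in one of the three coil boxes of $v$. The other short path starts on the stem of $y$, and by (F1) it does not end on the head of $v$. So $c'$ lies in the middle box. By (F3), it also uses the same side of the stem of $y$ as $c$. Thus $c$ and $c'$ have the same sign, a contradiction.
\end{proof}

We can now finish the proof. All barriers are intact at the start of the sequence and none is at the end. Consider the first cancellation after which some barrier is not intact, and let $v$ be the owner of this barrier. More than $N_v/2$ of its crossings have been deleted, each by a cancellation before which all barriers were intact. Since $v\notin S$, more than $N_v/4$ of them were deleted at a cost less than $\theta_v$.

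By Claim~\ref{c:partner}, these crossings were deleted together with distinct routing crossings. All of the latter have a letter on the finger of one node $f$, which is $v$ or a premise of $v$. By Lemma~\ref{l:routing} and (B1), there are at most $N_f/(4\Delta)\le N_v/4$ such routing crossings. This contradiction shows that $S$ is an axiom set, and completes the proof of Theorem~\ref{t:core}.\qed

\begin{remark}\label{r:limit}
We do not know whether $n^{3/2-\varepsilon}$ in Theorem~\ref{t:main} can be replaced by $n^{2-\varepsilon}$. That would match the examples of Hass and Nowik, and it would be optimal if every diagram of the unknot could be untangled with $O(n^2)$ moves. A different choice of $N$ does not achieve it. The leaves of the tree always form an axiom set of price $W$, so by Theorem~\ref{t:core} the value $\reid(D)$ lies between $\max\{n/2,\,N^2/(96\Delta^2)\}$ and $O(n+N^2W)$. Since $NW\le n$, these bounds differ by a factor $O(\Delta\sqrt n)$.
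\end{remark}

\end{document}
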